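\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Local Dehn surgery and projectively Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the knots and all the coefficients for which a bi-contact structure admits a Dehn surgery with arbitrarily small support. The knot has to be Legendrian for one of the two contact structures and weakly transverse to the other, and in that case a $(p,q)$-surgery exists exactly when $p$ is odd. This completes a theorem of Salmoiraghi, who constructed $(1,q)$-surgeries with $q>0$ along Legendrian-transverse knots. The obstruction comes from a form of Reeb stability. The construction comes from an existence theorem: every contact structure with zero Euler class, tight or not, is part of a bi-contact structure. As an application to contact geometry, we answer a question of Asaoka, Dufraine and Noda for all pairs of contact structures in which at least one is overtwisted.
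\end{abstract}

\maketitle

\section{Introduction}

Mitsumatsu \cite{Mit} and Eliashberg and Thurston \cite{ET} discovered that an Anosov flow with orientable invariant foliations on a $3$-manifold is directed by the intersection of a negative contact structure $\xi_-=\ker\alpha_-$ and a positive one $\xi_+=\ker\alpha_+$ which are everywhere transverse. A pair of this kind is a {\it bi-contact structure}, and a vector field $X$ spanning $\xi_-\cap\xi_+$ generates a {\it projectively Anosov flow} (pA flow).

Salmoiraghi \cite{Sal22} carried Goodman's surgery \cite{Goo} over to these flows. He considers a {\it Legendrian-transverse} knot, that is, a knot tangent to one of the contact structures and transverse to the other, and shows that $(1,q)$-surgery along it produces a bi-contact structure for all $q$ of one sign. For volume preserving Anosov flows he also reaches a range of coefficients of the other sign, which depends on the neighborhood available \cite{Sal21}. These operations have been developed further by Hozoori \cite{Hoz21}, Tsang \cite{Tsa}, and Barthelm\'e, Salmoiraghi and Tsang \cite{BST}.

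It is natural to ask which other coefficients can be reached, and along which other knots. We give a complete answer for surgeries of arbitrarily small support. A {\it bi-contact surgery} supported in a tubular neighborhood $N$ of $K$ is a bi-contact structure on a Dehn filling of $M\setminus\intr N$ which agrees with $(\xi_-,\xi_+)$ on $M\setminus\intr N$. It is {\it trivial} if the filling slope is the meridian. We call $K$ {\it weakly Legendrian-transverse} if one of the two functions $\alpha_\pm(\dot K)$ vanishes identically and the other does not change sign. Legendrian-transverse knots and closed orbits are examples.

\begin{maintheorem}\label{main}
Let $K$ be any knot in a closed $3$-manifold with a bi-contact structure.
\begin{enumerate}
\item If $K$ is weakly Legendrian-transverse, then $(p,q)$-bi-contact surgeries along $K$ with arbitrarily small support exist if and only if $p$ is odd. Here the coefficient is measured with respect to the contact framing.
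\item Otherwise, every bi-contact surgery along $K$ with sufficiently small support is trivial.
\end{enumerate}
\end{maintheorem}

The existence statement follows from a stronger one, in which we prescribe both the manifold that is glued in and one of its contact structures.

\begin{maintheorem}\label{ext}
Let $K$ be Legendrian for $\xi_-$ and transverse to $\xi_+$. Then $K$ has arbitrarily small tubular neighborhoods $N$ with the following property. Replace $N$ by any compact connected oriented $3$-manifold $V$ with torus boundary, and let $\xi_-'$ be any negative contact structure on the new manifold that agrees with $\xi_-$ near $M\setminus\intr N$. Then $\xi_+$ extends over $V$ as a positive contact structure transverse to $\xi_-'$ if and only if $X$ extends over $V$ as a nowhere vanishing section of $\xi_-'$.
\end{maintheorem}

In particular, for every $q\in\Z$ there is a bi-contact surgery that acts on $\xi_-$ as contact $(1,q)$-surgery (Corollary~\ref{allq}). Theorem~\ref{ext} can be compared with Hozoori's recent capping theorem \cite{Hoz26}, which embeds any bi-contact plug in a closed pA flow. There the caps are produced by the construction, while here $(V,\xi_-')$ is given in advance. Our flows are not obtained by a shear along an annulus, and we do not claim that the surgery preserves Anosovity or the tightness of $\xi_+$.

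\subsubsection*{Applications to contact geometry}
Asaoka, Dufraine and Noda \cite{ADN} proved that every homotopy class of plane fields with zero Euler class contains a bi-contact structure. Theorem~\ref{ext} rests on the fact that one of the two contact structures can be chosen freely.

\begin{maintheorem}\label{exist}
Let $\xi_-$ be a negative contact structure on a closed $3$-manifold and let $X_0$ be a nowhere vanishing section of $\xi_-$. Let $K$ be a Legendrian link, possibly empty, whose components have rotation number zero with respect to $X_0$. Then there is an overtwisted positive contact structure $\xi_+$, transverse to $\xi_-$ and to $K$, such that $\xi_-\cap\xi_+$ is spanned by a vector field homotopic to $X_0$ through nowhere vanishing sections of $\xi_-$.
\end{maintheorem}

Question 1.4 of \cite{ADN} asks whether a positive and a negative contact structure that are homotopic and have zero Euler class can be made transverse by an isotopy. Theorem 1.5 of that paper gives a positive answer when both are overtwisted. We can allow either of them to be tight.

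\begin{maincorollary}\label{pairs}
A contact structure on a closed $3$-manifold is part of a bi-contact structure if and only if its Euler class vanishes. Two contact structures of opposite signs, at least one of them overtwisted, can be made transverse by an isotopy if and only if they are homotopic as plane fields and have zero Euler class.
\end{maincorollary}

We do not settle the question for two tight structures. That case is related to the existence of Reebless foliations, see \cite{CF} and \cite{Mas}.

\subsubsection*{Applications to foliations}
To prove Theorem~\ref{exist} we show that every contact structure with zero Euler class has a smooth transverse foliation (Theorem~\ref{fol}). We build a Legendrian vector field together with finitely many transverse annuli that are bounded by attracting closed orbits and meet every orbit. This is modeled on Fried's construction of Birkhoff sections \cite{Fri}. An averaging argument in the manner of Schwartzman \cite{Sch} gives a transverse foliation away from the closed orbits, and we complete it with Reeb components. The use of closed transversals to fill holes in a foliation goes back to Thurston \cite{Thu}, and surgery along Reeb components is the main tool of \cite{ADN}. In the opposite direction, the second part of Theorem~\ref{main} adapts the Reeb stability theorem and Novikov's analysis of vanishing cycles \cite{Nov} to the invariant cones of a pA flow.

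\section{Projectively Anosov flows, foliations and contact structures}

All objects are smooth, $M$ is a closed connected oriented $3$-manifold, and all plane fields are cooriented. We refer to \cite{Gei} for the basic theory of contact structures.

Given a bi-contact structure $(\ker\alpha_-,\ker\alpha_+)$ and a positive volume form $\mathrm{vol}$, we define $X$ by $\iota_X\mathrm{vol}=\alpha_-\wedge\alpha_+$ and denote its flow by $\phi^t$. Changing the sign of $\alpha_-$ reverses $X$. We call a vector $w$ {\it positive} if $\alpha_-(w)>0$ and $\alpha_+(w)>0$. The only dynamical fact we need is the familiar invariance of this cone.

\begin{lemma}\label{cone}
For $t\geq0$, the map $D\phi^t$ sends positive vectors to positive vectors.
\end{lemma}

\begin{proof}
Write $\mathcal L_X\alpha_\pm=a_\pm\alpha_\pm+b_\pm\alpha_\mp$. Contracting $\alpha_\pm\wedge d\alpha_\pm$ with $X$ gives $\alpha_\pm\wedge d\alpha_\pm=\pm b_\pm\mathrm{vol}$, so $b_\pm>0$. The two functions $\alpha_\pm(D\phi^tw)$ therefore solve a linear system with positive off-diagonal coefficients, and such a system preserves the positive quadrant.
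\end{proof}

We will use the following results.

\begin{theorem}[Eliashberg--Thurston {\cite[Theorem 2.4.1]{ET}}]\label{ET}
A $C^2$ foliation of $M$ by surfaces, other than the foliation of $S^2\times S^1$ by spheres, can be $C^0$-approximated by positive contact structures.
\end{theorem}

\begin{theorem}[Eliashberg \cite{Eli}, see also {\cite[Theorem 1.1]{BEM}}]\label{El}
A plane field on $M$ that is a contact structure of a given sign near a closed set is homotopic, relative to that set, to a contact structure of that sign. Two overtwisted contact structures of the same sign that are homotopic as plane fields are isotopic.
\end{theorem}

\section{Dehn type surgeries on bi-contact structures}

\subsection{The surgery coefficient}
Let $N$ be a tubular neighborhood of $K$, with meridian $\mu$ and longitude $\lambda$. For coprime $p$ and $q$, a $(p,q)$-surgery replaces $N$ by a solid torus with meridian $p\mu+q\lambda$. It is trivial when $q=0$. If $K$ is weakly Legendrian-transverse, we take for $\lambda$ the framing given by the contact structure tangent to $K$. For a closed orbit both structures give the same framing. Reversing the orientation of $M$ exchanges the roles of $\xi_-$ and $\xi_+$, so we may always assume that such a knot is Legendrian for $\xi_-$.

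\begin{lemma}\label{parity}
Let $K$ be weakly Legendrian-transverse. The pair $(\xi_-,X)$ extends over the solid torus of a $(p,q)$-surgery, as a plane field with a nowhere vanishing section, if and only if $p$ is odd.
\end{lemma}

\begin{proof}
Up to homotopy, such a pair is a trivialization of the tangent bundle. Since $\dot K$ stays in a closed half-plane of $\xi_-$ bounded by $\langle X\rangle$, the sections $X$ and $\dot K$ are homotopic along $K$. Hence over $N$ our trivialization is homotopic to the product trivialization of $S^1\times D^2$, with $\lambda=S^1\times\{*\}$. On $\partial N$ it differs from a trivialization invariant under the translations of the torus by a map $\partial N\to SO(3)$, which is essential on $\mu$ and inessential on $\lambda$. The same description applies to the new solid torus. It shows that the trivialization extends over the new meridian disk exactly when this map is essential on $p\mu+q\lambda$, that is, when $p$ is odd. There is no further obstruction because $\pi_2(SO(3))=0$.
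\end{proof}

\subsection{Neighborhoods of Legendrian-transverse knots}
We identify a neighborhood of a Legendrian knot of $\xi_-$ with a neighborhood of $K=\{y=z=0\}$ in
$$J=S^1_x\times\R^2_{y,z},\qquad \xi_-=\ker(dz-y\,dx).$$
On $J$ we consider the Legendrian vector field $Y^*$, the contact vector field $E$ and the function $Q$ given by
$$Y^*=\partial_x+y\,\partial_z-(y+z)\,\partial_y,\qquad E=y\,\partial_y+z\,\partial_z,\qquad Q=y^2+yz+z^2.$$
We have $dQ(Y^*)=-Q$, so $K$ is a hyperbolic attracting orbit of $Y^*$. The flow of $E$ preserves $Y^*$.

\begin{lemma}\label{normal}
Let $\xi_+$ be a positive contact structure defined near $K\subset J$ and transverse to $K$. On a small tube around $K$ there are cylindrical coordinates $(\theta,r,\varphi)$ such that $\xi_+$ is the kernel of $d\theta+r^2d\varphi$, this form is positive on $Y^*$, and $dr(Y^*)<0<dr(E)$ for $r>0$.
\end{lemma}

\begin{proof}
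Write $O(k)$ for terms that vanish to order $k$ along $K$. Replace $x$ by $x+h$, first with $h$ linear and then with $h$ quadratic in $(y,z)$, and rescale $\alpha_+$ each time. In this way we arrange $\alpha_+=dx+k(x)(y\,dz-z\,dy)+O(2)$, where $k\neq0$ by the contact condition. In suitably oriented polar coordinates for $Q$, the second term is $c(x)r^2d\varphi$ with $c>0$. Setting $d\theta=dx/c$ we get $\alpha_+/c=d\theta+r^2d\varphi+O(2)$. Gray's argument removes the error by the flow of a time-dependent vector field which is $O(2)$. In the resulting coordinates $r^2=Q+O(3)$, and the inequalities follow on a small tube.
\end{proof}

For forms on $T^2\times I$ that are invariant under the translations of $T^2$ we have
\begin{equation}\label{prop}
\beta=a(\tau)\,d\theta+b(\tau)\,d\varphi+\kappa(\tau)\,d\tau,\qquad \beta\wedge d\beta=(ab'-a'b)\,d\theta\wedge d\tau\wedge d\varphi.
\end{equation}
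The contact condition does not involve $\kappa$. As in Mitsumatsu's propellers \cite{Mit}, we use this freedom to obtain transversality.

\begin{lemma}\label{interp}
Let $Y$ be a vector field on $\Pi\cong T^2\times[0,1]$, transverse to $\partial\Pi$, all of whose orbits run from one boundary torus to the other. Suppose that each boundary torus is a level set of $r$ in some coordinates $(\theta,r,\varphi)$ for which $d\theta+r^2d\varphi$ is a positive contact form, positive on $Y$. Then these two germs extend to a positive contact form $\beta$ on $\Pi$ with $\beta(Y)>0$.
\end{lemma}

\begin{proof}
Choose a positive function that equals a small constant multiple of $|dr(Y)|$ near $\partial\Pi$ and has integral $1$ along every orbit. Integrating it along the orbits gives a torus fibration $\tau:\Pi\to[0,1]$ with $d\tau(Y)>0$, which is an affine function of $r$ near each end. Every diffeomorphism of $T^2$ is isotopic to a linear one. So the fibration has a trivialization that agrees with $(\theta,\varphi)$ near one end, and with a linear change of $(\theta,\varphi)$ near the other. Both germs now have the form \eqref{prop}. Extend $(a,b)$ to a curve that turns around the origin in the direction required by the contact condition. Extend $\kappa$ arbitrarily, and add to it a large multiple of a bump function to get $\beta(Y)>0$.
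\end{proof}

\section{Bi-contact structures from any contact structure with zero Euler class}

In this section we prove Theorem~\ref{exist}. We write $\xi=\xi_-$, orient $K$ and fix a Riemannian metric. Since the rotation numbers vanish, $X_0$ is homotopic to a nowhere vanishing section $Y_0$ of $\xi$ that is positively tangent to $K$.

\subsection{Legendrian paths}
Let $\cC\subset\xi$ be an open set that meets each contact plane in an open angular sector, not necessarily convex. A {\it $\cC$-path} is a smooth path with velocity in $\cC$.

\begin{lemma}\label{paths}
\begin{enumerate}
\item The pairs of endpoints of $\cC$-paths form an open subset of $M\times M$.
\item A concatenation of $\cC$-paths becomes a $\cC$-path after a modification in arbitrarily small neighborhoods of its corners.
\item After a $C^1$-small perturbation, finitely many $\cC$-paths are embedded, pairwise disjoint, and disjoint from a given finite union of arcs. The perturbation can be taken relative to parts where this already holds.
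\end{enumerate}
\end{lemma}

\begin{proof}
In a chart where $\xi=\ker(dz-y\,dx)$, the maps $(x,y,z)\mapsto(x+a,y+b,z+bx+c)$ are contactomorphisms, which we call translations. By cutting off contact Hamiltonians, a small translation agrees near a given point with a $C^\infty$-small contactomorphism supported in a given ball. Applying these maps to short pieces of a path, we can move any of its points freely. This gives (1), and (3) follows by transversality.

For (2), project to the $(x,y)$-plane. Insert at the corner a short time interval during which the velocity turns, within the sector, from the incoming to the outgoing direction. Smooth the plane curve and take its Legendrian lift. After the corner the lift differs from the old path by a translation, which is small if the interval is short. A cut-off translation removes the difference.
\end{proof}

Given a frame $(e_1,e_2)$ of $\xi$, we say that a positive multiple of $e_1+me_2$ has {\it slope} $m$. Let $\cC_k$ be the convex cone of vectors of slope $|m|<k$.

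\begin{lemma}\label{transitive}
There is a frame such that $Y_0\in\cC_1$ and every point of $M$ can be joined to every other point by a $\cC_1$-path.
\end{lemma}

\begin{proof}
Let $\mathcal N$ and $\mathcal W$ consist of the vectors of $\xi$ whose angle with $Y_0$ is less than $\pi/8$ and $3\pi/4$ respectively. By Lemma~\ref{paths}(1) and compactness, there are finitely many nonempty open sets $O_i$ with the following property. For each $P\in M$ there are $i$ and $j$ such that $\mathcal N$-paths lead from $P$ to every point of $O_i$ and from every point of $O_j$ to $P$.

The sector $\mathcal W$ contains two independent vector fields together with their opposites. By Chow's theorem \cite{Cho}, any two points are joined by a concatenation of orbit segments of these fields. So Lemma~\ref{paths} gives an embedded closed $\mathcal W$-path $\Gamma$ that meets every $O_i$. Extend the angle from $Y_0$ to $\dot\Gamma$ to a function $\vartheta:M\to(-3\pi/4,3\pi/4)$. Let $e_1$ be $Y_0$ rotated by $\vartheta/2$, and set $a=\pi/8+\max|\vartheta|/2<\pi/2$. Choose $e_2$ so that $\cC_1$ consists of the vectors whose angle with $e_1$ is less than $a$. Then $\cC_1$ contains both $\mathcal N$ and $\dot\Gamma$. We can therefore go from any point to $\Gamma$, follow $\Gamma$, and leave it for any other point.
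\end{proof}

We fix this frame. In a Darboux chart with $\xi=\ker(dz-y\,dx)$, a Legendrian curve along which $dx>0$ is the $1$-jet of a function $z(x)$, and its direction is $\partial_x+y\,\partial_z+z''\partial_y$. Every point is the center of such a chart in which $e_1=\partial_x+y\,\partial_z$ and $e_2=\partial_y$ at that point. After shrinking the chart, all directions of slope $|m|\leq4$ satisfy
$$dx>0,\qquad |z''-m|<1/2.$$
We call such a chart {\it adapted}.

\begin{lemma}\label{walls}
There are finitely many pairwise disjoint compact sets, each contained in a level set of $x$ in an adapted chart, whose union meets every $\cC_3$-path of length $1$.
\end{lemma}

\begin{proof}
For small $\eta$, the lens $\{|x|\leq\eta-y^2-z^2\}$ in an adapted chart is bounded by two disks transverse to all directions of slope $|m|\leq3$. Cover $M$ by the interiors of lenses $B_1,\dots,B_n$. The open sets $O_i=\intr B_i\setminus\bigcup_{j<i}B_j$ are disjoint and cover the complement of $\bigcup\partial B_i$. By transversality, the part of a $\cC_3$-path of length $1/2$ that lies within distance $\delta$ of $\bigcup\partial B_i$ has length $O(\delta)$, uniformly in the path. So there are compact sets $C_i\subset O_i$ whose union meets every such path.

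There are $d>0$ and compact sets $C_i'\subset O_i$ such that a $\cC_3$-path starting in $C_i$ increases $x$ by $d$ before it leaves $C_i'$ or reaches length $1/2$. The nonempty sets $C_i'\cap\{x=kd\}$, $k\in\Z$, have the required properties.
\end{proof}

\subsection{Definition of the annuli}

\begin{proposition}\label{annuli}
There is an immersion into $M$ of a finite union $A$ of compact cooriented annuli with the following properties.
\begin{enumerate}
\item The immersion is transverse to $\xi$, and its characteristic foliation is directed by vectors of $\cC_3$. Each boundary circle is a hyperbolic attracting closed leaf.
\item Every $\cC_3$-path of length $2$ meets $A$.
\item The oriented Legendrian curves $\partial A$ and $K$ form an embedded link $L$, which crosses every sheet of $\intr A$ that it meets transversely and positively.
\item At every point of $M$ some vector of $\cC_3$ is positively transverse to all the sheets of $A$ through that point.
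\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: ribbons.} Choose neighborhoods with disjoint closures of the sets of Lemma~\ref{walls}, each relatively compact in its chart. Let $C$ be one of these sets, and translate $x$ so that $C\subset\{x=0\}$. Fix a small $\ell>0$ and a function $\chi:\R\to[0,1]$ supported in $[-\ell/2,\ell/2]$ and equal to $1$ near $0$. Let $\delta>0$ be much smaller, and set $h=\delta^{3/2}$. A {\it ribbon} of sign $\pm$ is the union of the $1$-jets of the functions
\begin{equation}\label{ribbon}
z=c+bx\pm x^2+sh\chi(x),\qquad |x|\leq\ell,\quad s\in[-1,1].
\end{equation}
Its {\it sides} are the curves $s=\pm1$. Near $x=\pm\ell$ the ribbon degenerates to an arc contained in both sides. We take the ribbons of both signs with
$$b=i\delta,\qquad c=3hk/2,\qquad i,k\in\Z,\quad i\equiv k \pmod 2,$$
for which $(0,b,c)$ is within distance $\ell$ of $C$. They lie in the chosen neighborhood of $C$.

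For small $\delta$, the curves \eqref{ribbon} have slope $1<\pm m<3$, and ribbons of the same sign are disjoint. Indeed $|y\mp2x-b|\leq h\max|\chi'|<\delta/2$ on a ribbon, and for equal $b$ the values of $c$ differ by at least $3h$.

We claim that every $\cC_3$-path through a point $(0,y_0,z_0)\in C$ meets a ribbon while $0\leq x\leq\delta$. The increments of $y+2x$ and $y-2x$ over this interval differ by $4\delta$. So for one choice of sign the function $y\mp2x$ takes two consecutive values in $\delta\Z$. Both are $y_0+O(\delta)$, since $|z''|<4$. Choose $k$ with $|z_0-3hk/2|\leq3h/4$, and let $b=i\delta$ be the one of the two values with $i\equiv k \pmod 2$. At a point of the path where $y=b\pm2x$ we have
$$|z-c-bx\mp x^2|\leq 3h/4+O(\delta^2)<9h/10.$$
As $\chi=1$ near $[0,\delta]$, this point lies on the ribbon.

The claim and the disjointness persist if we change each $c$ by less than $h/10$. The projections to the $(x,y)$-plane of $K$, of a side of sign $+$ and of a side of sign $-$ are pairwise transverse. So after a generic such change, the sides of each ribbon miss $K$ and the sides of all other ribbons. In particular the two ends of a ribbon lie on no other ribbon.

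\smallskip
{\it Step 2: closing arcs.} Prolong each ribbon slightly beyond both ends, using the same formula. By Lemma~\ref{transitive} we can join the new final point to the new initial point by a $\cC_1$-path. Round the two corners within $\cC_3$, away from all ribbons, and apply Lemma~\ref{paths}(3). Each ribbon is now closed up smoothly by a $\cC_3$-path, its {\it closing arc}. These arcs are embedded, pairwise disjoint and disjoint from $K$. Their interiors miss all the sides, and have slope $|m|<1$ wherever they meet a ribbon.

\smallskip
{\it Step 3: thickening.} Choose a contact form for $\xi$ that equals $\pm(dz-y\,dx)$ near the ribbons. Its Reeb vector field is $\pm\partial_z$ there. Let $f_x$ be an isotopy of $[-1,1]$ which is the identity for $x\leq\ell/2$, and which near $x=\ell$ equals a fixed diffeomorphism $f$ with $f'(\pm1)<1$. For $\epsilon>0$, add $\epsilon f_x(s)$ to the right-hand side of \eqref{ribbon}, and replace each closing arc by its images under the Reeb flow for times in $[-\epsilon,\epsilon]$.

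The two pieces fit together to form an immersed annulus transverse to $\xi$, whose characteristic foliation has holonomy $f$. For small $\epsilon$ this gives (1), and (2) follows from Step 1 and Lemma~\ref{walls}. We give each annulus the sign $\pm$ of its ribbon and coorient it by $\mp e_2$. If $m_A$ denotes the slope of the characteristic foliation, a vector of slope $m$ is positively transverse to the annulus exactly when
\begin{equation}\label{sign}
\pm(m_A-m)>0.
\end{equation}

The maps $A\sqcup K\to M$ and the slopes $m_A$ depend continuously on $\epsilon\geq0$. For small $\epsilon>0$ the map is injective on the part of an annulus lying over any short arc of its core, where the meaning of short does not depend on $\epsilon$. Hence, as $\epsilon\to0$, double points can only accumulate on the intersections described in Steps 1 and 2. So for small $\epsilon$, two distinct points of $A\sqcup K$ with the same image are either
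\begin{itemize}
\item points of two ribbons of opposite signs, not both in $\partial A$, or
\item a point of a ribbon that is not in $\partial A$, and a point at which the slope (of $K$ or of the characteristic foliation) lies in $(-1,1)$.
\end{itemize}
Since $\pm m_A>1$ on a ribbon of sign $\pm$, statement (3) follows from \eqref{sign}. In both cases, if the two points lie on annuli of opposite signs, then $m_A$ is larger on the annulus of sign $+$. Therefore the inequalities \eqref{sign} for all the sheets through a point have a common solution $m\in(-3,3)$. This proves (4).
\end{proof}

\subsection{A transverse foliation}

\begin{theorem}\label{fol}
There are a nowhere vanishing section $Y$ of $\xi$, homotopic to $X_0$ and tangent to $L\supset K$, and a smooth foliation of $M$ that is transverse to $Y$ and has a torus leaf. In particular the foliation is transverse to $\xi$.
\end{theorem}

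\begin{proof}
{\it Step 1: the vector field.} Near each component $\gamma$ of $L$ we choose a section $Y_\gamma$ of $\xi$ having $\gamma$ as a hyperbolic attracting orbit. For $\gamma\subset K$ we use the model $Y^*$. For $\gamma\subset\partial A$, extend a collar of $\gamma$ in $A$ to an embedded surface $\{u=0\}$ containing $\gamma$ in its interior. Take sections $Y'$ and $Y''$ of $\xi$ such that $Y'$ directs the characteristic foliation of this surface and $du(Y'')=1$. Set $Y_\gamma=Y'-\kappa uY''$. One multiplier of $\gamma$ is less than $1$ by Proposition~\ref{annuli}(1), and the other is less than $1$ when the constant $\kappa$ is large.

A quadratic Lyapunov function gives cylindrical coordinates $(\theta,r,\varphi)$ around $\gamma$ with $d\theta(Y_\gamma)>0$, and with $dr(Y_\gamma)<0$ for small $r>0$. Rescale $r$ so that the tubes $\{r\leq2\}$ are thin and disjoint. By Proposition~\ref{annuli}(3), on such a tube $Y_\gamma$ lies in $\cC_3$ and is positively transverse to every sheet of $A$, except for the collar of $\gamma$, to which it is tangent.

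Let $W$ be the complement of the tubes $\{r<1\}$. We choose a section $Y$ of $\cC_3$ such that
\begin{itemize}
\item $Y=Y_\gamma$ near each $\gamma$, and $dr(Y)<0$ for $0<r\leq2$;
\item $Y$ is positively transverse to every sheet of $A$ at every point of $W$.
\end{itemize}
These conditions are convex, so it is enough to satisfy them locally. Where $r<1$ we use $Y_\gamma$. Where $1\leq r\leq2$ we tilt $Y_\gamma$ slightly off the collar. Elsewhere we use Proposition~\ref{annuli}(4). Since $\cC_3$ is convex, $Y$ is homotopic to $Y_0$.

\smallskip
{\it Step 2: a closed form on $W$.} Let $\psi^t$ be the flow of $Y$. Let $\Sigma\subset\intr A$ be a compact subsurface that contains the preimage of $W$ in its interior and is transverse to $Y$. For small $\delta$, the map $\Sigma\times[-\delta,\delta]\to M$ given by the flow is a local diffeomorphism that sends $\partial\Sigma\times[-\delta,\delta]$ outside $W$. Take a function $\rho\geq0$ supported in $(-\delta,\delta)$ with $\rho(0)>0$. Push forward $\rho(t)\,dt$ by this map, summing over preimages. The result is a smooth closed form $\eta_0$ on $W$ with $\eta_0(Y)\geq0$, and the inequality is strict on $A\cap W$.

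The set $W$ is backward invariant. By Proposition~\ref{annuli}(2) there is $T$ such that every orbit segment of duration $T$ meets $A$. Therefore
$$\eta=\int_{-T}^0(\psi^t)^*\eta_0\,dt$$
is a closed form on $W$ with $\eta(Y)>0$ everywhere.

\smallskip
{\it Step 3: filling the tubes.} On $\{1\leq r\leq2\}$ write $\eta=a\,d\theta+b\,d\varphi+dv$ with $a$ and $b$ constant. Extend the function $v$ inward with support in $\{r>2/3\}$. On the tube we set
$$\omega=\rho_0(r)\,d\theta+\rho_1(r)\,(a\,d\theta+b\,d\varphi+dv)-\kappa\,g(r)\,dr.$$
Here $\rho_0=1$ near $0$ and $\rho_0=0$ for $r\geq1/3$, while $\rho_1=0$ for $r\leq1/2$ and $\rho_1=1$ for $r\geq2/3$. The function $g\geq0$ equals $r$ near $0$, is positive on $(0,1]$ and vanishes near $2$. Outside the tubes we set $\omega=\eta$.

For $r\geq2/3$ the form $\omega$ is closed. For $r\leq2/3$ it is locally $f_1(r)\nu+f_2(r)\,dr$ with $\nu$ closed. Hence $\omega\wedge d\omega=0$. For every $\kappa\geq0$ we have $\omega(Y)>0$ on $W$ and on a fixed neighborhood of $L$. On the rest of $M$ the same holds when $\kappa$ is large. The tori $\{r=1/2\}$ are leaves of $\ker\omega$.
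\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Theorems~\ref{fol} and~\ref{ET} there is a positive contact structure $\xi_+$ transverse to $Y$. It is transverse to $\xi_-$ and to $L$. A vector field spanning $\xi_-\cap\xi_+$ is nowhere parallel to $Y$, so it is homotopic to $Y$ and to $X_0$.

To make $\xi_+$ overtwisted, apply Lemma~\ref{normal} to a component of $\partial A$, with a tube that misses $K$. On a shell $\{r_1\leq r\leq r_2\}$ with $r_1>0$, replace $d\theta+r^2d\varphi$ by $a(r)\,d\theta+b(r)\,d\varphi-\kappa(r)\,dr$. Here $(a,b)$ makes one more full turn than $(1,r^2)$, and $\kappa$ is a large bump function. By \eqref{prop} the new form is contact. It is still positive on $Y^*$, so transversality and the homotopy class of the flow direction are preserved. A meridian circle at a radius of the shell where $b=0$ is a Legendrian unknot with Thurston--Bennequin invariant $0$. Hence the new structure is overtwisted.
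\end{proof}

\section{Surgery along weakly Legendrian-transverse knots}\label{sec:surgery}

The construction of the previous section is not local, because the closing arcs may go anywhere. To use it for surgery we cap off $V$, apply it to the resulting closed manifold, and then compress the outcome into $V$ by a contact flow.

\subsection{An inversion of the standard neighborhood}
On $J\setminus K$ we use coordinates $(s,\psi,u)$ with $z=e^s\cos\psi$, $y=e^s\sin\psi$ and $u=x+\psi$. Then $E=\partial_s$ and
\begin{equation}\label{polar}
e^{-s}(dz-y\,dx)=\cos\psi\,ds-\sin\psi\,du.
\end{equation}
This form is preserved by the involution $I(s,\psi,u)=(-s,\pi-\psi,u)$, which exchanges the two ends of $J\setminus K$. Set $Y^{**}=-I_*Y^*$. A direct computation gives
$$ds(Y^*)=ds(Y^{**})=-\sin^2\psi,\quad d\psi(Y^*)=-1-\sin\psi\cos\psi,\quad d\psi(Y^{**})=-1+\sin\psi\cos\psi.$$
Let $Y$ be any pointwise convex combination of $Y^*$ and $Y^{**}$. Then $Y$ is Legendrian and $-3/2\leq d\psi(Y)\leq-1/2$. Considering separately the cases $\cos2\psi\geq0$ and $\cos2\psi<0$, we obtain
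\begin{equation}\label{lyap}
d\big(s+\tfrac1{10}\sin2\psi\big)(Y)\leq-\tfrac1{10}.
\end{equation}

\subsection{Construction of the surgery}

\begin{proof}[Proof of Theorem~\ref{ext}]
The condition is clearly necessary. For the converse, identify a neighborhood of $K$ with part of $J$ in such a way that $\alpha_+(\partial_x)>0$. Let $N=\{r\leq r_0\}$ be a small tube as in Lemma~\ref{normal}. On $\partial N$ the sections $X$ and $Y^*$ are nowhere parallel, so $Y^*$ also extends over $V$ as a nowhere vanishing section of $\xi_-'$.

Attach $J\setminus\intr N$ to $V$. Then use $I$ to attach to the end of this manifold a neighborhood of the core $\hat K$ of a second copy of $J$. We get a closed manifold $\hat V$ with a negative contact structure, still denoted by $\xi_-'$. Interpolating from $Y^*$ to $Y^{**}$ on $J\setminus N$, we extend our section to a nowhere vanishing section over $\hat V$. Near $\hat K$ it is the field $-Y^*$ of the second copy, so $\hat K$ has rotation number zero. Theorem~\ref{exist} gives a positive contact structure $\hat\xi_+$ on $\hat V$ transverse to $\xi_-'$ and to $\hat K$.

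Let $\hat N$ be a small tube around $\hat K$, disjoint from $V$, given by Lemma~\ref{normal} for $\hat\xi_+$. Along $\partial\hat N$ the field $Y^{**}$ points out of $\hat N$. After changing the signs of $\theta$ and $\varphi$, the form $d\theta+r^2d\varphi$ defining $\hat\xi_+$ is positive on $Y^{**}$.

Let $\Delta$ be the time $T$ map of the flow of $E$. For large $T$, the region $\Pi=\hat N\cap\Delta(N)$ is bounded by the disjoint tori $\partial\hat N$ and $\Delta(\partial N)$. On $\Pi$ take a convex combination $Y$ that equals $Y^{**}$ near the first torus and $Y^*$ near the second. It enters $\Pi$ through $\Delta(\partial N)$ and leaves through $\partial\hat N$. By \eqref{lyap} every orbit crosses $\Pi$. Since $\Delta$ preserves $Y^*$, Lemma~\ref{interp} joins $\hat\xi_+$ to $\Delta_*\xi_+$ across $\Pi$ by a positive contact structure transverse to $Y$, hence to $\xi_-'$. Thus
$$V_T=V\cup\big(\Delta(N)\setminus\intr N\big)$$
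carries a positive contact structure that is transverse to $\xi_-'$ and equals $\Delta_*\xi_+$ near the boundary.

Finally, $E$ points out of $V$ along $\partial V$. Extend it over $V$ as a contact vector field of $\xi_-'$, by cutting off its Hamiltonian inside $V$. The time $T$ map of the extension is a contactomorphism $V\to V_T$ equal to $\Delta$ near $\partial V$. Pulling back by this map gives the required extension of $\xi_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Lemma~\ref{parity}, $p$ must be odd. Conversely, let $p$ be odd and let $U$ be a tubular neighborhood of $K$. Orient $K$ so that $\alpha_+(\dot K)\geq0$. Add to $\alpha_+$ a small positive multiple of a $1$-form that is supported in $\intr U$ and positive on $\dot K$. The pair is still a bi-contact structure, and $K$ is now Legendrian-transverse.

Take $N\subset\intr U$ as in Theorem~\ref{ext}, and let $V$ be the solid torus of the $(p,q)$-surgery. By Lemma~\ref{parity}, $(\xi_-,X)$ extends over $V$ as a plane field with a nowhere vanishing section. By Theorem~\ref{El} we can deform the plane field, relative to a neighborhood of $M\setminus\intr N$, to a negative contact structure. The section can be carried along the homotopy. Theorem~\ref{ext} now gives a $(p,q)$-bi-contact surgery supported in $U$.
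\end{proof}

\section{Reeb stability and the obstruction to surgery}

In this section $K$ is a knot that is not weakly Legendrian-transverse. We first find a family of disks, tangent to $X$ and to positive vectors, that starts away from $K$ and is then pierced by it. We then show that this family survives every surgery of small support.

\begin{lemma}\label{box}
After possibly changing the sign of $\alpha_-$, every neighborhood of $K$ contains a flow box $B=[-\delta,\delta]\times[0,v_1]\times[t_0,t_1]$, with coordinates $(u,v,t)$, such that
\begin{enumerate}
\item $X=\partial_t$, and $\partial_u$ is positive;
\item $K\cap\partial B$ is nonempty and consists of transverse intersections with the interior of the face $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\alpha_-(\dot K)\alpha_+(\dot K)\neq0$ at some point. Changing the sign of $\alpha_-$ and the orientation of $K$ if necessary, $\dot K$ is positive there. Take flow box coordinates $(u,v',t)$ centered at this point in which $K=\{v'=t=0\}$ and $\dot K=\partial_u$. Set $v=v'+\delta^2/4-u^2$. For small $\delta$, the box $[-\delta,\delta]\times[0,\delta^2]\times[-\delta,\delta]$ has both properties.

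Otherwise, the plane curve $(\alpha_-(\dot K),\alpha_+(\dot K))$ lies in the coordinate axes, and by hypothesis it meets two of the four open half-axes. After possibly changing the sign of $\alpha_-$, the function $g=(\alpha_+-\alpha_-)(\dot K)$ takes both signs. It vanishes exactly where $K$ is tangent to $X$. So $K$ contains a compact orbit segment, possibly a point, such that $g$ takes both signs in each of its neighborhoods.

Take a flow box $[-\delta,\delta]^2\times[t_-,t_+]$ that contains this segment in its interior. By Lemma~\ref{cone} we may choose it so that $\partial_u$ is positive. We may also assume that $K$ meets it in the graph of a map $[t_-,t_+]\to(-\delta,\delta)^2$. The form $dv$ is a nowhere vanishing multiple of $\alpha_-(\partial_u)\alpha_+-\alpha_+(\partial_u)\alpha_-$, so $dv(\dot K)$ changes sign together with $g$. Hence $v$ is not monotone on the graph. After possibly changing the sign of $v$, there are $t_0<t_1$ such that the maximum of $v$ on the graph over $[t_0,t_1]$ exceeds its values at both ends. Let $v_0$ be a regular value of $v$ on the graph that lies above the two end values and below the maximum. Take $B=[-\delta,\delta]\times[v_0,\delta]\times[t_0,t_1]$ and translate $v$.
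\end{proof}

\begin{definition}
A {\it cube} is a flow box $[-r,r]^3$, with coordinates $(a,b,t)$ and $X=\partial_t$, in which $|db(w)|<da(w)/2$ for every positive vector $w$. Its {\it core} is the open set $\{|a|<r/4,\ |b|<r/4,\ |t|<r\}$.
\end{definition}

Every point is the center of arbitrarily small cubes. It suffices to take $da=\alpha_++\alpha_-$ and $db=(\alpha_+-\alpha_-)/4$ at that point.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The knot $K$ is not a closed orbit, so it contains no complete orbit. By compactness there are a tubular neighborhood $U$ of $K$ and $T>0$ such that $U$ contains no orbit segment of duration $T$. Take $B\subset\intr U$ as in Lemma~\ref{box}. Enlarge it slightly to a box $B^+=[-\delta,\delta]\times[-\eta,v_1]\times[t_0,t_1]$ whose boundary meets $K$ only in the interior of the face $v=-\eta$. We call the other five faces the {\it walls}. They include the {\it bottom} $t=t_0$ and the {\it top} $t=t_1$.

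Let $U_\rho$ be the closed $\rho$-neighborhood of $K$. Fix $\rho$ so small that $U_\rho$ misses the walls and $H=B^+\cup U_\rho$ lies in $\intr U$. The compact set
$$Z=\partial U_\rho\setminus\intr B^+$$
is disjoint from $K$, from $B$ and from the walls.

Consider a $(p,q)$-bi-contact surgery supported in $N\subset U_\epsilon$, where $\epsilon<\rho$. We impose conditions on $\epsilon$ in Steps 2 and 4, and they do not depend on the surgery. A prime denotes an object after surgery. We choose the forms so that $X'=X$ outside $N$.

The faces of $B^+$ other than the top and the bottom are tangent to $X$. Hence an orbit of $X'$ that starts on the bottom of $B$ stays in $H'$ until it meets $Z$ or the top. Unless it runs along a wall, it stays in the interior of $H'$ in the meantime, and it can reach the top only at an interior point. So the set $G$ of points of the bottom of $B$ whose orbit reaches the top without meeting $Z$ is relatively open. Set
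$$\Omega_s=[-\delta,\delta]\times[s,v_1]\times\{t_0\},\qquad S=\{s\in[0,v_1):\Omega_s\subset G\}.$$
Then $S$ is a relatively open interval that contains all $s$ close to $v_1$.

For $s\in S$, the orbits from $\Omega_s$ to the top fill an embedded copy $R_s\subset H'$ of $\Omega_s\times[0,1]$. Those starting on the edge $v=s$ fill an embedded disk $D_s$ whose boundary lies in the walls. Away from the walls, the frontier of $R_s$ is $D_s$. By Lemma~\ref{cone}, the tangent planes of $D_s$ are spanned by $X'$ and a positive vector $w$, the image of $\partial_u$ under the flow.

\smallskip
{\it Step 1: $D_s$ has one sheet in a cube.} Let $F$ be a cube of the new structure that misses the walls, and suppose that $D_s$ meets its core. The component of $D_s\cap F$ through a point of the core is a graph $\{b=f(a)\}$ with $|f'|<1/2$. It is therefore defined for all $|a|\leq r$, and $|f|\leq7r/8$.

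The region $R_s$ lies on a fixed side of $D_s$ with respect to the frame $(X',w)$. Since $da(w)>0$, the frames $(X',w,\partial_b)$ all have the same orientation in $F$. So a segment of $F$ parallel to the $b$-axis either enters $R_s$ at each of its intersections with $D_s$, or leaves $R_s$ at each of them. It follows that there is at most one intersection, and $D_s\cap F$ is this single graph.

We note two consequences. First, each orbit of $D_s$ crosses $F$ at most once, because the initial value of $u$ is a strictly monotone function of $a$ on the graph. Second, whenever $R_s$ meets the core of a cube that misses the walls, it contains either the whole core or one side of such a graph. In both cases it fills at least $1/16$ of the coordinate volume of the cube.

\smallskip
{\it Step 2: $R_s$ stays away from $Z$.} Cover $Z$ by the cores of finitely many cubes $F_i$ of the original structure that miss $K$, $B$ and the walls. As $\epsilon\to0$, the compact sets $\bigcup_{0\leq t\leq T}\phi^t(U_\epsilon)$ decrease to a set of measure zero. Take $\epsilon$ so small that $U_\epsilon$ misses every $F_i$, and that this union fills less than $1/16$ of every $F_i$.

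Suppose that $R_s$ meets the core of $F_i$. By Step 1, it contains a point $P\in F_i$ whose backward $X$-orbit misses $U_\epsilon$ for time $T$. This is also its backward $X'$-orbit, which stays in $H'$ until it reaches $\Omega_s$. By the choice of $T$, it does reach $\Omega_s$ within time $T$. But the $X$-orbits from $\Omega_s$ to the top lie in $B$, so $P\in B$, a contradiction. Hence for all $s\in S$ the set $R_s$ misses the union of the cores, which is a neighborhood of $Z$.

\smallskip
{\it Step 3: $0\in S$.} Cover the compact set $U_\rho'$ by the cores of finitely many cubes of the new structure that miss the walls. By Step 1, an orbit of $D_s$ crosses each core at most once. Between these crossings it follows $X$ in $B^+$, each time for a duration of at most $t_1-t_0$. So the time it takes to reach the top is bounded independently of $s\in S$. Together with Step 2, this shows that a limit of such orbits reaches the top without meeting $Z$. Thus $\inf S\in S$, and since $S$ is open we get $0\in S$.

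\smallskip
{\it Step 4: $D_0$ contains a meridian.} Let $P=(u_0,0,t_*)$ be one of the finitely many points where $K$ meets the face $v=0$ of $B$. Choose $\tau>0$ such that the segment $\{(u_0,0)\}\times[t_*-\tau,t_*+\tau]$ lies in the interior of this face and meets $K$ only at $P$. Let $F_\pm\subset\intr B^+\setminus K$ be cubes centered at its endpoints. For small $\sigma>0$, the rectangle
$$\Lambda=[u_0-\sigma,u_0+\sigma]\times\{0\}\times[t_*-\tau,t_*+\tau]$$
meets $K$ only at $P$, its sides $t=t_*\pm\tau$ lie in the cores of $F_\pm$, and the two segments $\{(u_0\pm\sigma,0)\}\times[t_0,t_1]$ miss $K$. Take $\epsilon$ so small that $U_\epsilon$ misses these two segments and $F_\pm$.

The two segments are then orbits of $D_0$. By Step 1, the sets $D_0\cap F_\pm$ are connected. We can therefore replace the two remaining sides of $\Lambda$ by paths in $D_0\cap F_\pm$. This gives a loop in $D_0$ that is homotopic in $U\setminus N$ to $\partial\Lambda$, a meridian of $K$. Since $D_0\subset U'$ is a disk, $\mu$ vanishes in $H_1(U')=\langle\mu,\lambda\rangle/(p\mu+q\lambda)$. Hence $q=0$.
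\end{proof}

\section{Applications to contact structures}

Salmoiraghi's surgery acts on $\xi_-$ as a contact $(1,q)$-surgery \cite{Sal22}. Theorem~\ref{ext} removes the restriction on the sign of $q$.

\begin{corollary}\label{allq}
Let $K$ be Legendrian for $\xi_-$ and weakly Legendrian-transverse. For every $q\in\Z$ there is a bi-contact surgery along $K$, with arbitrarily small support, that acts on $\xi_-$ as contact $(1,q)$-surgery.
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{main}(1), we may assume that $K$ is transverse to $\xi_+$. In the coordinates of Section~\ref{sec:surgery}, the diffeomorphism
$$\Theta(s,\psi,u)=\big(s+q\sin^2\psi,\ \psi,\ u+q(\psi+\sin\psi\cos\psi)\big)$$
of $J\setminus K$ preserves the form \eqref{polar}. It fixes $\lambda$ and sends $\mu$ to $\mu+q\lambda$. Replace $N$ by the solid torus $V=\Theta^{-1}(N\setminus K)\cup K\subset J$, glued by $\Theta$. The torus $\partial N$ is convex, with two dividing curves parallel to $\lambda$, and $V$ is tight. So this is the contact $(1,q)$-surgery. The form $d\psi$ is negative on both $Y^*$ and $\Theta^{-1}_*Y^*$. Interpolating between these fields gives a nowhere vanishing section over $V$ that matches $Y^*$ along $\partial N$. Since $X$ and $Y^*$ are homotopic there, Theorem~\ref{ext} applies.
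\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs}]
Two transverse cooriented plane fields have a common nowhere vanishing section, and a rotation about this section is a homotopy between them. So the conditions are necessary.

A contact structure with zero Euler class has a nowhere vanishing section. The first statement therefore follows from Theorem~\ref{exist}, after reversing the orientation of $M$ if the structure is positive. For the second, we may assume in the same way that the positive structure $\xi_+$ is overtwisted. Theorem~\ref{exist} gives an overtwisted positive contact structure transverse to $\xi_-$. It is homotopic to $\xi_-$, hence to $\xi_+$. By Theorem~\ref{El} it is isotopic to $\xi_+$.
\end{proof}

\end{document}
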